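# Self-affine sets in submanifolds of arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and Käenmäki proved that the only analytic curves containing a non-trivial self-affine set are arcs of moment curves. We solve the same problem in every dimension. The Zariski closure of a self-affine set is always a single orbit of a graded nilpotent group of affine maps, and every such orbit occurs. An analytic set of positive self-affine measure contains an open piece of this orbit. Consequently, an algebraic or analytic set contains a non-trivial self-affine set if and only if it contains an arc of a moment curve. In $\mathbb R^3$ exactly five surfaces occur as Zariski closures, up to affine equivalence. We also replace analyticity by sharp finite smoothness assumptions. For example, a non-trivial self-affine set that meets a non-degenerate $C^n$ curve in $\mathbb R^n$ in positive measure lies on a moment curve, and this fails for $C^{n-1,1}$ curves.

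## 1. Introduction

Let $f_i(x)=A_ix+a_i$, $1\le i\le \ell$, be invertible affine maps of $\mathbb R^n$ with $\|A_i\|<1$, and let $(p_i)$ be a probability vector with positive entries. The *self-affine set* $E$ and the *self-affine measure* $\mu$ are the unique non-empty compact set and Borel probability measure with
$$E=\bigcup_i f_i(E),\qquad \mu=\sum_i p_i\,\mu\circ f_i^{-1}.$$
The support of $\mu$ is $E$ [Hu]. We call $E$ *non-trivial* if it is not a point; it is then infinite. No separation or irreducibility condition is assumed.

Throughout, $V$ denotes the Zariski closure of $E$, that is, the common zero set in $\mathbb R^n$ of the real polynomials vanishing on $E$. Submanifolds are embedded, but need not be closed. A *moment curve of degree $k\geq1$* is the image of $\{(t,t^2,\dots,t^k,0,\dots,0):t\in\mathbb R\}$ under an invertible affine map.

### 1.1. Previous results

Bandt and Kravchenko [BK] showed that the only simple planar $C^2$ curves which are themselves self-affine are segments and parabolic arcs. Feng and Käenmäki [FK] proved the following.

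**Theorem (Feng–Käenmäki).** *An analytic curve in $\mathbb R^n$ that lies in no hyperplane contains a non-trivial self-affine set if and only if it is an arc of a moment curve of degree $n$.*

Beyond curves, they showed that compact algebraic surfaces contain no non-trivial self-affine sets, whereas paraboloids do. At the ends of their Sections 3 and 4 they asked:

- **Q1.** If a self-affine set lies on a planar $C^2$ curve, does it lie on an analytic curve?
- **Q2.** Can a self-affine set lie on a strictly convex planar $C^2$ curve but on no parabola?
- **Q3.** When can an analytic curve have positive self-affine measure?
- **Q4.** Which algebraic surfaces contain self-affine sets? They call this "the ultimate open question".

Concerning Q3, Hochman and Rapaport [HR, Proposition 5.10 and the remark following it] showed that a non-trivial planar self-affine measure gives zero mass to algebraic curves if the system is non-conformal and totally irreducible.

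More is known for similarities. Mattila [Ma] proved that a self-similar set with the open set condition either lies in an $m$-plane or meets every $m$-dimensional $C^1$ submanifold in a null set for its Hausdorff measure. See [Kä] for conformal systems. For self-similar measures, power bounds near algebraic sets were proved by Bénard, He and Zhang [BHZ], following [KLW], and near analytic sets by Banaji and Yu [BY].

To our knowledge, the self-affine problem had not been solved in any dimension greater than one, nor for general self-affine subsets of non-analytic curves.

### 1.2. New results

Identify $\mathbb R^n$ with the hyperplane $\{x_0=1\}$ in $\mathbb R^{n+1}$. The origin becomes the basis vector $e_0$, and affine maps become $(n+1)\times(n+1)$ matrices.

Choose positive integers $w_1,\dots,w_n$, called *weights*, and put $w_0=0$. A matrix $X=(X_{ij})_{0\le i,j\le n}$ is *homogeneous of degree $k$* if $X_{ij}=0$ unless $w_i=w_j+k$. Matrices of positive degree are nilpotent.

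**Definition.** Let $\mathfrak n$ be a Lie algebra of real matrices spanned by homogeneous matrices of positive degree. The set
$$\{e^Xe_0:X\in\mathfrak n\}\subset\mathbb R^n,\tag{1.1}$$
and any image of it under an invertible affine map, is called a *moment manifold*.

For example, take $w_j=j$, $Xe_j=(j+1)e_{j+1}$ for $j<n$, and $Xe_n=0$. Then $e^{tX}e_0=(1,t,\dots,t^n)$.

**Theorem 1 (structure).**

(a) *The Zariski closure of every self-affine set is a moment manifold.*

(b) *Every moment manifold is the Zariski closure of a self-affine set that has non-empty interior in it.*

(c) *In suitable affine coordinates, a moment manifold is the graph of a polynomial map $\mathbb R^d\to\mathbb R^{n-d}$. Any two distinct points of it lie on a moment curve contained in it. The one-dimensional moment manifolds are exactly the moment curves.*

Call $Z\subset\mathbb R^n$ an *analytic set* if each point of $Z$ has an open neighbourhood in which $Z$ is the zero set of a real analytic function. This includes analytic submanifolds and algebraic sets with arbitrary singularities.

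**Theorem 2 (analytic sets).**

(a) *Let $M\subset\mathbb R^n$ be a connected analytic submanifold of any dimension. Then $M$ contains a self-affine set on which no non-zero analytic function on $M$ vanishes identically if and only if $M$ is an open subset of a moment manifold.*

(b) *An analytic set contains a non-trivial self-affine set if and only if it contains an arc of a moment curve. If it is closed, it then contains a whole moment curve.*

(c) *An analytic set $Z$ satisfies $\mu(Z)>0$ if and only if it contains a neighbourhood in $V$ of some point of $E$. If $Z$ is closed, this is equivalent to $V\subset Z$.*

When $\dim M=1$, the condition on the self-affine set in (a) just says that it is non-trivial. So (a) extends the Feng–Käenmäki theorem to all dimensions. Part (b) answers Q4 and extends their theorem on compact algebraic surfaces to compact analytic sets. Part (c) answers Q3.

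For surfaces the classification is explicit.

**Theorem 3 (surfaces).**

(a) *Up to affine equivalence, the two-dimensional moment manifolds that lie in no hyperplane of $\mathbb R^n$ are exactly the images of the polynomial maps $(P_1,\dots,P_n):\mathbb R^2\to\mathbb R^n$ of rank two at the origin such that:*

- *$1,P_1(s,t),\dots,P_n(s,t)$ are linearly independent, and their span is closed under $\partial_s$ and $\partial_t$;*
- *for some positive integer weights of $s$ and $t$, every $P_j$ is weighted homogeneous.*

(b) *Up to affine equivalence, the two-dimensional moment manifolds in $\mathbb R^3$ are*
$$z=0,\qquad z=x^2,\qquad z=x^2+y^2,\qquad z=xy,\qquad z=xy+x^3 .$$
*A non-trivial self-affine set on a connected analytic surface in $\mathbb R^3$ lies on a line, a parabola or a twisted cubic, unless the surface is an open subset of an affine image of one of these five.*

The maps in (a) are weighted versions of the translation-dilation invariant systems of [PPW]. The last surface in (b) is Cayley's ruled cubic, a classical affinely homogeneous surface (see [DKR]). In dimension three, non-commutative algebras $\mathfrak n$ are needed (Example 5.1).

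We next drop analyticity. Put
$$\kappa=\max_i\frac{\log\|A_i^{-1}\|}{\log(1/\|A_i\|)}\ \ge 1 .$$

**Theorem 4 (smooth submanifolds).** *There is $\alpha>0$, depending only on $(f_i)$ and $(p_i)$, with the following property. If $M$ is a $C^{\lceil\kappa\rceil}$ submanifold with $\dim M<\dim V$ and $K\subset M$ is compact, then*
$$\mu\{x:\operatorname{dist}(x,K)<\varepsilon\}=O(\varepsilon^\alpha).$$
*In particular, for each $m$, either $E$ lies in a moment manifold of dimension at most $m$, or $\mu(M)=0$ for every $m$-dimensional $C^{\lceil\kappa\rceil}$ submanifold $M$.*

For similarities, $\kappa=1$ and $V$ is an affine subspace (Corollary 2.5), so Mattila's theorem is a special case. Under a curvature assumption, the smoothness required no longer depends on the maps.

**Theorem 5 (minimal smoothness).** *Let $E$ be non-trivial.*

(a) *Let $\gamma$ be a $C^n$ curve in $\mathbb R^n$ with $\det(\gamma',\dots,\gamma^{(n)})\neq0$ everywhere. If the image of $\gamma$ has positive $\mu$-measure, then $E$ lies on a moment curve of degree $n$.*

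(b) *Suppose that $E$ lies in no hyperplane, and that some $C^2$ hypersurface with definite second fundamental form has positive $\mu$-measure. Then, in suitable affine coordinates, $E\subset\{x_n=x_1^2+\dots+x_h^2\}$ for some $1\le h<n$.*

The smoothness in Theorems 4 and 5(a) is sharp in the following sense.

**Proposition 6.** *Let $k,n\ge2$ be integers. There exist:*

(a) *a planar self-affine set with $\kappa=k$ and $V=\mathbb R^2$ that lies on the graph of a $C^{k-1,1}$ function;*

(b) *a planar self-affine set with $V=\mathbb R^2$ that lies on the graph of a strictly convex $C^k$ function;*

(c) *a self-affine set in $\mathbb R^n$ with $\dim V\ge2$ that lies on a $C^{n-1,1}$ curve with $\det(\gamma',\dots,\gamma^{(n)})\ge1$ almost everywhere.*

Thus the answer to Q1 is no, even with $C^k$ in place of $C^2$, but it is yes for regular $C^\infty$ curves. The answer to Q2 is no if "strictly convex" means positive curvature, and yes if it means convex and containing no segment.

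### 1.3. Methods and conventions

Two ideas come from earlier work: normalising a contraction at its fixed point [BK, FK], and using the finite dimension of spaces of polynomials [FK]. The main new step is to use the whole affine symmetry group of $V$ and show that it is transitive. This resembles the relation between Furstenberg measures and closed orbits in projective space; see, for example, [GQX, Section 4]. The counting in Section 3 is a standard porosity argument.

For a word $u=i_1\cdots i_j$, write $|u|=j$ and $f_u=f_{i_1}\circ\dots\circ f_{i_j}$, and define $A_u$ and $p_u$ as the corresponding products. We use three standard facts.

- A non-empty closed set mapped into itself by every $f_i$ contains $E$.
- A bounded set $B$ with $B\subset\bigcup_i f_i(B)$ is contained in $E$.
- If the $f_i$ contract in some norm, their attractor is self-affine, since the maps $f_u$ with $|u|=j$ are Euclidean contractions for large $j$. In particular, invertible affine images of self-affine sets are self-affine.

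## 2. The Zariski closure

Let $\mathrm{Aff}$ be the group of invertible affine maps of $\mathbb R^n$. Let $\mathcal P_k$ be the space of real polynomials on $\mathbb R^n$ of degree at most $k$.

**Lemma 2.1.** *Let $Z\subset\mathbb R^n$ be algebraic. If $g\in\mathrm{Aff}$ and $gZ\subset Z$, then $gZ=Z$. The group $G(Z)=\{g\in \mathrm{Aff}:gZ=Z\}$ is Zariski closed in $\mathrm{Aff}$.*

*Proof.* For large $k$, the set $Z$ is the common zero set of $I=\{P\in\mathcal P_k:P|_Z=0\}$. The inclusion $gZ\subset Z$ holds exactly when $P\mapsto P\circ g$ maps $I$ into itself, which is a polynomial condition on $g$. This linear map is injective, so it then maps $I$ onto $I$. Hence $g^{-1}Z=Z$. ∎

**Lemma 2.2.** *Let $G$ be a Zariski closed subgroup of $\mathrm{Aff}$ with Lie algebra $\mathfrak g$. Then $O=Ge_0$ is a $C^\infty$ submanifold, and $g\mapsto ge_0$ is a submersion $G\to O$. In particular, $T_0O=\mathfrak ge_0$.*

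*Proof.* This is standard. By the Tarski–Seidenberg theorem, $O$ is semialgebraic. A non-empty semialgebraic set is a $C^\infty$ submanifold near at least one of its points [BCR, Chapters 2 and 9]. Since $G$ acts transitively on $O$ by diffeomorphisms of $\mathbb R^n$, the same holds at every point of $O$, with the same dimension. The orbit map is surjective and has constant rank, so it is a submersion by Sard's theorem. ∎

Given weights, put $\delta_s=\operatorname{diag}(1,s^{w_1},\dots,s^{w_n})\in\mathrm{Aff}$ for $s>0$. A matrix $X$ is homogeneous of degree $k$ exactly when $\delta_sX\delta_s^{-1}=s^kX$ for all $s$.

Call a set *$\delta$-invariant* if every $\delta_s$ maps it onto itself. Since $\delta_sx\to0$ as $s\to0$ for each $x\in\mathbb R^n$,
$$\text{two $\delta$-invariant sets that agree near the origin are equal.}\tag{2.1}$$

**Lemma 2.3.** *Let $O$ be a $\delta$-invariant $C^\infty$ submanifold containing the origin, and let $T=T_0O$. Then $T$ and $T^\perp$ are $\delta$-invariant, and $O$ is the graph of a polynomial map $\phi:T\to T^\perp$ with $\phi\circ\delta_s=\delta_s\circ\phi$.*

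*Proof.* The space $T$ is invariant because $\delta_s$ is linear and preserves $O$. The space $T^\perp$ is invariant because $\delta_s$ is symmetric. Use coordinates on $T$ and $T^\perp$ in which the $\delta_s$ are diagonal.

Near the origin, $O$ is the graph of a smooth map $\phi$. For small $t\in T$ and $0<s\le1$, invariance gives $\phi(\delta_st)=\delta_s\phi(t)$. So a component $\phi_j$ of weight $w$ satisfies $\phi_j(\delta_st)=s^w\phi_j(t)$.

The weights are positive integers, so both sides are smooth in $s\in[0,1]$. Therefore
$$\phi_j(t)=\frac1{w!}\,\frac{\partial^w}{\partial s^w}\Big|_{s=0}\phi_j(\delta_st).$$
By the chain rule, the right side is a polynomial in $t$. Thus $\phi$ extends to a polynomial map on $T$ that commutes with all $\delta_s$. Its graph is $\delta$-invariant, and equals $O$ by (2.1). ∎

The next lemma produces such dilations from a single contraction.

**Lemma 2.4.** *Let $Z\subset\mathbb R^n$ be algebraic, and let $A$ be an invertible linear map with $\|A\|<1$ and $AZ\subset Z$. Then $Z$ is $\delta$-invariant for some linear coordinates and some positive integer weights.*

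*Proof.* Let $\lambda_1,\dots,\lambda_r$ be the distinct complex eigenvalues of $A$, and let $\Pi_1,\dots,\Pi_r$ be the projections onto the generalised eigenspaces. Write $A=SU=US$, where $S=\sum_j\lambda_j\Pi_j$ and $U$ is unipotent.

The vector $\chi=(-\log|\lambda_j|)_j$ has positive entries. Put $\Lambda=\{m\in\mathbb Z^r:m\cdot\chi=0\}$. The subspace $\Lambda^\perp$ is defined over $\mathbb Q$ and contains $\chi$. Its rational points are dense in it, so it contains a vector $w$ with positive integer entries. For multi-indices $\beta,\beta'$ we then have
$$\lambda^\beta=\lambda^{\beta'}\ \Longrightarrow\ w\cdot\beta=w\cdot\beta'.\tag{2.2}$$

Put $\delta_s=\sum_js^{w_j}\Pi_j$. Conjugate eigenvalues have the same modulus, and hence the same $w_j$. So the $\delta_s$ are real, and are diagonal in a common real basis.

Let $x\in Z$, and let $P$ be a polynomial vanishing on $Z$. The entries of $U^k$ are polynomials in $k$, so there is a finite expansion
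$$P\Big(\sum_jz_j\Pi_jU^kx\Big)=\sum_\beta z^\beta q_\beta(k)\qquad(z\in\mathbb C^r)$$
with polynomials $q_\beta$. Setting $z_j=\lambda_j^k$ gives
$$0=P(A^kx)=\sum_\beta(\lambda^\beta)^kq_\beta(k)\qquad(k\ge0).$$
The sequences $k\mapsto k^i\nu^k$, for $i\ge0$ and $\nu\in\mathbb C\setminus\{0\}$, are linearly independent. Hence $\sum_{\lambda^\beta=\nu}q_\beta(0)=0$ for each $\nu$. By (2.2),
$$P(\delta_sx)=\sum_\beta s^{w\cdot\beta}q_\beta(0)=0.$$
Thus $\delta_sZ\subset Z$ for all $s>0$. Applying this also to $1/s$ gives equality. ∎

### Proof of Theorem 1

Let $\mathfrak n$ be as in the definition, and put $N=\exp\mathfrak n$. When the coordinates are ordered by weight, the matrices in $\mathfrak n$ are strictly triangular. For such matrices, $\exp$ is a polynomial map with polynomial inverse, and the Baker–Campbell–Hausdorff series terminates. So $N$ is a Zariski closed subgroup of $\mathrm{Aff}$ with Lie algebra $\mathfrak n$.

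Each $\delta_s$ normalises $N$ and fixes $e_0$. Hence the set (1.1), which is the orbit $Ne_0$, is $\delta$-invariant.

**(c)** By Lemmas 2.2 and 2.3, $Ne_0$ is a polynomial graph, with tangent space $\mathfrak ne_0$ at the origin.

Take two distinct points of $Ne_0$. After applying an element of $N$, they are $e_0$ and $e^Xe_0$ with $X\in\mathfrak n$. Let $k\ge1$ be maximal with $X^ke_0\ne0$. Since $X$ is nilpotent, $Xe_0,\dots,X^ke_0$ are linearly independent. Therefore
$$t\mapsto e^{tX}e_0=e_0+\sum_{j=1}^k\frac{t^j}{j!}X^je_0$$
is a moment curve in $Ne_0$ through both points.

If $Ne_0$ is one-dimensional, this curve is open and closed in it, and so equals it. Conversely, moment curves are moment manifolds, by the example after the definition.

**(b)** It suffices to treat $O=Ne_0$. Let $C$ be a compact neighbourhood of the identity in $N$. By Lemma 2.2, $B=Ce_0$ is a compact neighbourhood of the origin in $O$. Fix $s$ so small that $g\delta_s$ is a contraction for every $g\in C$.

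Each $g\delta_s(B)$ is a neighbourhood of $ge_0$ in $O$. By compactness, there are finitely many maps $f_i=g_i\delta_s$, with $g_i\in C$, such that $B\subset\bigcup_if_i(B)$. These maps preserve the closed set $O$, so their attractor satisfies $B\subset E\subset O$.

Since $O$ is a polynomial graph, it is algebraic, and a polynomial vanishing on $B$ vanishes on $O$. So $O$ is the Zariski closure of $E$.

**(a)** The algebraic set $f_i^{-1}(V)$ contains $E$, so $f_i(V)\subset V$. By Lemma 2.1, every $f_i$ belongs to $G=G(V)$.

Put the origin at the fixed point of $f_1$, which lies in $E$. By Lemma 2.4, there are coordinates and weights such that $\delta_s\in G$ for all $s>0$.

The orbit $O=Ge_0\subset V$ is then $\delta$-invariant. By Lemmas 2.2 and 2.3, it is a polynomial graph, and hence an algebraic set. It is closed and invariant under the $f_i$, so it contains $E$. It therefore contains $V$, and we conclude that
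$$V=Ge_0 .$$

The Lie algebra $\mathfrak g$ of $G$ is invariant under conjugation by the $\delta_s$, so it is spanned by homogeneous matrices. Let $\mathfrak n$ be the span of those of positive degree. It is a subalgebra, because degrees add under brackets.

If $X\in\mathfrak g$ is homogeneous of degree at most $0$, then $Xe_0=0$. Indeed, $X_{i0}=0$ for $i\ge1$ because $w_i>0$, and the zeroth row of every element of $\mathfrak g$ vanishes. Hence $\mathfrak ne_0=\mathfrak ge_0=T_0V$.

It follows that $Ne_0\subset V$ contains a neighbourhood of the origin in $V$. Both sets are $\delta$-invariant, so $V=Ne_0$ by (2.1). ∎

**Corollary 2.5.** *Suppose that, for some non-empty word $u$, no eigenvalue of $A_u$ is a product of two (possibly equal) eigenvalues of $A_u$. Then $V$ is the affine hull of $E$. In particular, this holds if one of the $f_i$ is a similarity.*

*Proof.* Let $T$ be the tangent space of $V$ at the fixed point of $f_u$. The second fundamental form, viewed as a linear map $\operatorname{Sym}^2T\to\mathbb R^n/T$, is affinely invariant. So it intertwines the maps induced by $A_u$ on these two spaces. These maps have no common eigenvalue, so the form is zero. By transitivity it is zero at every point of $V$, and $V$ is an affine subspace. ∎

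## 3. Non-concentration

In this section $E$ is non-trivial, and we use the original Euclidean coordinates. By Theorem 1, there is a polynomial map $\psi:\mathbb R^d\to\mathbb R^n$ that is a diffeomorphism onto $V$.

For a $C^m$ function $F$ defined near $x\in V$, put
$$J_m(F,x)=\max_{|\beta|\le m}\big|\partial^\beta(F\circ\psi)(\psi^{-1}x)\big|.$$
This is continuous in $x$. It is unchanged if $F$ is replaced by a function with the same restriction to $V$, or with the same derivatives up to order $m$ at $x$. By the chain rule and the compactness of $\psi^{-1}(E)$,
$$J_m(F,x)\le C_m\max_{|\beta|\le m}|\partial^\beta F(x)|\qquad(x\in E).\tag{3.1}$$

**Proposition 3.1.** *Let $m\ge1$ and $k=\lceil m\kappa\rceil$. There is $\alpha>0$, depending only on $m$, $(f_i)$ and $(p_i)$, with the following property. Let $U\subset\mathbb R^n$ be open, let $F\in C^k(U)$, and let $K\subset E\cap U$ be a compact set on which $J_m(F,\cdot)>0$. Then*
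$$\mu\{x\in K:|F(x)|<\varepsilon\}=O(\varepsilon^\alpha).$$

*Proof.* **Step 1: two estimates for polynomials.** Write $\|P\|_E=\max_E|P|$. Choose a linear complement $\mathcal Q$ in $\mathcal P_k$ to the subspace of polynomials vanishing on $E$. Every $P\in\mathcal P_k$ agrees on $E$, and hence on $V$, with a unique $Q\in\mathcal Q$.

On the finite-dimensional space $\mathcal Q$, the seminorm $\|\cdot\|_E$ is a norm. So there is a constant $C'$ such that every $Q\in\mathcal Q$ and all its derivatives are bounded by $C'\|Q\|_E$ on the convex hull of $E$.

In particular, $P|_E$ is Lipschitz, with constant at most a fixed multiple of $\|P\|_E$. Consider a small piece $f_v(E)$ containing a point where $|P|$ attains its maximum on $E$. This gives an integer $L\geq1$, independent of $P$, such that
$$\text{for each $P\in\mathcal P_k$ there is a word $v$ with $|v|=L$ and }|P|\ge\tfrac12\|P\|_E\text{ on }f_v(E).\tag{3.2}$$

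Next, there is a constant $C''$ such that, for all $P\in\mathcal P_k$, all words $u$ and all $x\in f_u(E)$,
$$J_m(P,x)\le C''\|A_u^{-1}\|^m\,\|P\circ f_u\|_E.\tag{3.3}$$
To see this, let $Q\in\mathcal Q$ agree with $P\circ f_u$ on $V$. Since $f_u(V)=V$, we have $P=Q\circ f_u^{-1}$ on $V$. Now apply (3.1) to $Q\circ f_u^{-1}$, using $f_u^{-1}(x)\in E$ and $\|A_u^{-1}\|\ge1$.

**Step 2: every small piece contains a subpiece on which $F$ is not too small.** Put $\eta=\min_KJ_m(F,\cdot)>0$. The definition of $\kappa$ gives $\|A_i\|^k\|A_i^{-1}\|^m\le1$. By submultiplicativity,
$$\|A_u\|^k\le\|A_u^{-1}\|^{-m}\quad\text{for every word }u.\tag{3.4}$$

Suppose that $x\in f_u(E)\cap K$, and let $P$ be the Taylor polynomial of $F$ of degree $k$ at $x$. Since $k\ge m$, (3.3) gives
$$\|P\circ f_u\|_E\ge(\eta/C'')\,\|A_u^{-1}\|^{-m}.$$
Since $\operatorname{diam}f_u(E)\le\|A_u\|\operatorname{diam}E$, Taylor's theorem and (3.4) give
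$$\max_{f_u(E)}|F-P|=o(\|A_u\|^k)=o(\|A_u^{-1}\|^{-m})\qquad(|u|\to\infty).$$
This is uniform in $u$ and $x$, because the $k$-th derivatives of $F$ are uniformly continuous near $K$.

Apply (3.2) to $P\circ f_u$, and put $\theta=\min_i\|A_i^{-1}\|^{-1}\in(0,1)$ and $c=\eta/(4C'')$. We obtain $j_0$ such that, whenever $|u|\ge j_0$ and $f_u(E)$ meets $K$, there is a word $v$ of length $L$ with
$$|F|\ge c\,\theta^{m|u|}\quad\text{on }f_{uv}(E).\tag{3.5}$$

**Step 3: counting.** Let $S=\{x\in K:|F(x)|<\varepsilon\}$. Let $b_j$ be the sum of $p_u$ over the words $u$ of length $j_0+jL$ for which $f_u(E)$ meets $S$. Then $\mu(S)\le b_j\le1$.

Put $p_*=\min_ip_i<1$. By (3.5),
$$b_{j+1}\le(1-p_*^L)\,b_j\qquad\text{whenever }\varepsilon\le c\,\theta^{m(j_0+jL)}.$$
Let $j_1\geq0$ be the least integer with $\varepsilon>c\,\theta^{m(j_0+j_1L)}$, and define $\alpha>0$ by $\theta^{mL\alpha}=1-p_*^L$. Then
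$$\mu(S)\le\theta^{mLj_1\alpha}\le\big(c^{-1}\theta^{-mj_0}\varepsilon\big)^\alpha .$$
The exponent $\alpha$ does not depend on $F$ or $K$. ∎

### Proof of Theorem 4

We may assume that $E$ is non-trivial. Let $x\in K\cap E$. Near $x$, the manifold $M$ is the zero set of a $C^{\lceil\kappa\rceil}$ submersion. Since $\dim M<\dim V$, we have $T_xV\not\subset T_xM$. So some component $F$ of the submersion has $J_1(F,x)>0$.

Choose a small closed ball $B$ centred at $x$ such that $J_1(F,\cdot)>0$ on $E\cap B$, and such that $F$ is Lipschitz on the doubled ball $2B$ and vanishes on $M\cap2B$. For small $\varepsilon$, every $y\in B$ with $\operatorname{dist}(y,K)<\varepsilon$ satisfies $|F(y)|=O(\varepsilon)$. By Proposition 3.1 with $m=1$, the set of such $y$ has measure $O(\varepsilon^\alpha)$.

The interiors of finitely many such balls cover $K\cap E$. By compactness, they also cover $\{y\in E:\operatorname{dist}(y,K)<\varepsilon\}$ for small $\varepsilon$. This proves the estimate. The last assertion follows from Theorem 1(a), since $M$ is a countable union of compact sets. ∎

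## 4. Analytic sets

### Proof of Theorem 2

**(c)** We may assume that $E$ is non-trivial. A neighbourhood in $V$ of a point of $E$ has positive measure, because $\operatorname{supp}\mu=E\subset V$.

Conversely, let $\mu(Z)>0$. Cover $Z$ by countably many of its defining neighbourhoods. This gives an open set $U$ and an analytic function $F$ on $U$ whose zero set is $Z\cap U$ and has positive measure.

For each $m\geq1$, the set $\{x\in E\cap U:J_m(F,x)>0\}$ is a countable union of compact sets. By Proposition 3.1, $F\neq0$ almost everywhere on it. Hence there is $x\in E\cap U$ with $J_m(F,x)=0$ for all $m$. The analytic function $F\circ\psi$ then vanishes near $\psi^{-1}x$. So $Z$ contains a neighbourhood of $x$ in $V$.

Suppose in addition that $Z$ is closed. Let $\Omega\ne\emptyset$ be the interior of $Z\cap V$ in $V$, and let $y\in\overline\Omega$. Then $y\in Z$. A defining function of $Z$ near $y$ vanishes on an open subset of each neighbourhood of $y$ in $V$. By the identity theorem, $y\in\Omega$. Since $V$ is connected, $\Omega=V$.

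**(a)** Suppose that $E\subset M$ and that no non-zero analytic function on $M$ vanishes on $E$. Then every polynomial vanishing on $E$ vanishes on $M$, so $M\subset V$. By (c), $\dim M\ge\dim V$. Hence $M$ is open in $V$, which is a moment manifold.

Conversely, let $M$ be a non-empty connected open subset of $Ne_0$. By Theorem 1(b), there is a self-affine set $E_0\subset Ne_0$ with non-empty interior in $Ne_0$. Choose $g\in N$ with $ge_0\in M$. For small $s$, the self-affine set $g\delta_s(E_0)$ lies in $M$ and has non-empty interior in $M$. No non-zero analytic function on $M$ vanishes on it.

**(b)** An arc of a moment curve contains a non-trivial self-affine set, by (a).

Conversely, let $E\subset Z$ be non-trivial. By (c), $Z$ contains a non-empty open subset of $V$, and it contains all of $V$ if it is closed. By Theorem 1(c), every point of $V$ lies on a moment curve contained in $V$. ∎

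**Remark 4.1.** The analytic curves of [FK] are non-constant continuous maps $\gamma:[a,b]\to\mathbb R^n$ that are analytic on $(a,b)$, so they may be singular. They are also covered by Theorem 2.

Indeed, the image of $\gamma$ is a countable union of points and one-dimensional analytic submanifolds. If it has positive measure and $E$ is non-trivial, then one of these submanifolds contains an open subset of $V$, by Theorem 2(c). So $V$ is a moment curve. The polynomials defining $V$ vanish on a subarc of $\gamma$, and hence on all of $\gamma$. Thus the Feng–Käenmäki theorem holds with containment weakened to positive measure.

## 5. Surfaces

### Proof of Theorem 3

**(a)** Let $O=Ne_0$ be two-dimensional and lie in no hyperplane. Then $O$ spans $\mathbb R^{n+1}$ linearly.

Let $Y\in\mathfrak n$ be a non-zero homogeneous element of maximal degree. It is central. If $Ye_0=0$, then $Y$ would vanish on $Ne_0$, and so $Y=0$. Hence $Ye_0\ne0$.

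Since $\dim\mathfrak ne_0=2$, there is a homogeneous $X\in\mathfrak n$ such that $Xe_0$ and $Ye_0$ are independent. The commutative algebra spanned by $X$ and $Y$ defines a two-dimensional moment manifold inside $O$. By (2.1), it equals $O$. So $O$ is the image of
$$P(s,t)=(1,P_1,\dots,P_n)^{\mathsf T}=e^{sX+tY}e_0.$$
The entries of $P$ are independent because $O$ spans $\mathbb R^{n+1}$. Their span is closed under differentiation because $\partial_sP=XP$ and $\partial_tP=YP$. They are homogeneous when $s$ and $t$ have weights $\deg X$ and $\deg Y$. The rank at the origin is two by the choice of $X$.

Conversely, take polynomials as in the statement, and let $w_j\geq1$ be the weighted degree of $P_j$. The equations $\partial_sP=XP$ and $\partial_tP=YP$ define matrices $X$ and $Y$. By the independence of the entries of $P$, these matrices are unique, commute, and are homogeneous of positive degree. Since $P(0,0)=e_0$, we get $P(s,t)=e^{sX+tY}e_0$. The image is a moment manifold, and the rank condition says that it has dimension two.

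**(b)** The plane is a moment manifold. By (a), so are the three quadrics, parametrised by $(s,t,q(s,t))$ with $q$ a quadratic form. So is the image of
$$(s,\ t+s^2/2,\ st+s^3/6).$$
This is the surface $z=xy-x^3/3$, which is affinely equivalent to $z=xy+x^3$.

Conversely, by Lemma 2.3, a two-dimensional moment manifold in $\mathbb R^3$ is a graph $z=\phi(x,y)$. Here $x,y,z$ have weights $a,b,c$ with $a\le b$, and $\phi$ is a polynomial, homogeneous of weight $c$, with no constant or linear terms. The rank of the Hessian of $\phi$ is the rank of the second fundamental form. It is therefore constant, by transitivity of $N$.

If $\phi$ is a quadratic form, possibly zero, we get one of the first four surfaces. Suppose it is not. The Hessian is then non-zero at the origin, so $\phi$ contains a quadratic monomial and $c\in\{2a,a+b,2b\}$. Since $\phi$ also contains a monomial of degree at least three, $c\ge3a$. So $a<b$ and $c\in\{a+b,2b\}$.

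Suppose that $c=2b$. Then $\phi=c_1y^2+c_2x^jy+c_3x^m$, with $c_1\ne0$, $j\ge2$ and $m\ge3$. The Hessian has rank one at the origin, so its determinant
$$2c_1\big(c_2j(j-1)x^{j-2}y+c_3m(m-1)x^{m-2}\big)-c_2^2j^2x^{2j-2}$$
vanishes identically. This forces $c_2=0$ and then $c_3=0$, a contradiction.

Hence $c=a+b$. After rescaling $y$ and $z$, we have $\phi=xy+x^m$ with $m\ge3$, and the weights are $a$, $(m-1)a$ and $ma$.

Since $\mathfrak ne_0$ is the $xy$-plane, some $X\in\mathfrak n$ of degree $a$ has $Xe_0=(1,0,0)$. By homogeneity, the affine vector field defined by $X$ has the form $\partial_x+\lambda x\,\partial_y+\lambda'y\,\partial_z$. It is tangent to the graph, so
$$\lambda'y=y+mx^{m-1}+\lambda x^2 .$$
Hence $m=3$.

Finally, let a non-trivial $E$ lie on a connected analytic surface $M\subset\mathbb R^3$. By Theorem 2(c), $M$ contains an open subset of $V$. If $\dim V=1$, then $V$ is a moment curve of degree at most three. If $\dim V=2$, the polynomials defining $V$ vanish on an open subset of $M$, and hence on $M$. Then $M$ is open in $V$. ∎

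**Example 5.1.** Commutative algebras do not suffice in dimension three. Consider
$$O=\{(x,\,y,\,z,\,xy,\,yz,\,x^2y-xz)\}\subset\mathbb R^6,$$
where $x,y,z$ have weights $1,1,2$. Let $W$ be the span of $1$ and these six polynomials. The affine vector fields tangent to $O$ correspond to the vector fields in $x,y,z$ that preserve $W$. They form a graded Lie algebra containing
$$X_1=\partial_x,\qquad X_2=\partial_y+x\partial_z,\qquad X_3=[X_1,X_2]=\partial_z .$$
So $O$ is a moment manifold, an orbit of the Heisenberg group.

No non-zero field $(\lambda x+\lambda'y)\partial_z$ preserves $W$, as one sees by applying it to $yz$ and $x^2y-xz$. Hence $X_1,X_2,X_3$ span the part of positive degree, which consists of the fields that lower weights.

Two tangent affine fields with values $\partial_x$ and $\partial_y$ at the origin therefore equal $X_1$ and $X_2$ up to terms of degree at most zero. Their bracket has degree-two part $X_3\ne0$. So no commutative Lie group of affine maps is transitive on $O$.

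## 6. Minimal smoothness

**Lemma 6.1.** *Let $S$ be a Borel set with $\mu(S)>0$. There are a point $x\in S$, words $u_j$ with $|u_j|\to\infty$ and $x\in f_{u_j}(E)$, and a dense set $D\subset E$, such that each $y\in D$ satisfies $f_{u_j}(y)\in S$ for all large $j$.*

*Proof.* The measure $\mu$ is the image of the Bernoulli measure with probabilities $(p_i)$ under the coding map $\pi(\omega)=\lim_{k}f_{\omega|k}(0)$. The conditional probability of the event $\pi(\omega)\in S$, given the first $k$ symbols, is $\mu(f_{\omega|k}^{-1}S)$. By the martingale convergence theorem, this tends to $1$ for almost every $\omega\in\pi^{-1}S$.

Fix such an $\omega$, put $x=\pi(\omega)$, and choose increasing prefixes $u_j$ of $\omega$ with $\mu(f_{u_j}^{-1}S)\ge1-2^{-j}$. By the Borel–Cantelli lemma, almost every $y\in E$ has the required property. A set of full measure is dense in $E$. ∎

### Proof of Theorem 5(a)

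Since $\gamma'\neq0$, we may restrict $\gamma$ to a compact interval on which it is injective and whose image $S$ has positive measure. Apply Lemma 6.1 and write $x=\gamma(\tau)$.

Fix distinct points $y_1,\dots,y_r\in D$, where $r\ge n+3$. For large $j$ we have $f_{u_j}(y_a)=\gamma(t_a^j)$. The numbers $t_1^j,\dots,t_r^j$ are distinct, and each tends to $\tau$ as $j\to\infty$.

**Step 1: ratios of volumes.** Write $\hat y=(1,y)\in\mathbb R^{n+1}$. For $I=\{a_0<\dots<a_n\}\subset\{1,\dots,r\}$, put
$$\Delta_I=\det(\hat y_{a_0},\dots,\hat y_{a_n}),\qquad W_I(t)=\prod_{a,b\in I,\ a<b}(t_b-t_a).$$
For distinct $t_0,\dots,t_n$, Newton's interpolation formula gives
$$\det\big(\hat\gamma(t_0),\dots,\hat\gamma(t_n)\big)=\det\big(\hat\gamma[t_0],\hat\gamma[t_0,t_1],\dots,\hat\gamma[t_0,\dots,t_n]\big)\prod_{a<b}(t_b-t_a),$$
where square brackets denote divided differences. Since $\gamma$ is $C^n$, we have $\hat\gamma[t_0,\dots,t_i]\to\hat\gamma^{(i)}(\tau)/i!$ as the points tend to $\tau$, however they are spaced. Hence
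$$\det(A_{u_j})\,\Delta_I=(c_0+o(1))\,W_I(t^j),\qquad c_0=\frac{\det(\gamma'(\tau),\dots,\gamma^{(n)}(\tau))}{1!\,2!\cdots n!}\ne0 .$$
So every $\Delta_I$ is non-zero, and
$$\frac{W_I(t^j)}{W_{I'}(t^j)}\longrightarrow\frac{\Delta_I}{\Delta_{I'}}\qquad\text{for all }I,I'.\tag{6.1}$$

**Step 2: the parameters do not form clusters.** Fix $a\ne b$. For $c\notin\{a,b\}$, put
$$\rho_c^j=\log\frac{|t_a^j-t_c^j|}{|t_b^j-t_c^j|}.$$
For any set $R$ of $n$ such indices,
$$\sum_{c\in R}\rho_c^j=\log\left|\frac{W_{R\cup\{a\}}(t^j)}{W_{R\cup\{b\}}(t^j)}\right|,$$
and this is bounded in $j$ by (6.1).

There are at least $n+1$ indices $c$. Comparing two sets $R$ that differ in one element shows that every difference $\rho_c^j-\rho_{c'}^j$ is bounded. Since the sums are also bounded, each $\rho_c^j$ is bounded.

Thus any two of the distances $|t_a^j-t_b^j|$ that share an index are comparable, uniformly in $j$. It follows that all these distances are comparable. Along a subsequence, the numbers $(t_a^j-t_1^j)/(t_2^j-t_1^j)$ therefore converge to *distinct* limits $s_a$.

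**Step 3: conclusion.** The ratios in (6.1) are unchanged by an affine change of the parameter. Hence $W_I(s)/W_{I'}(s)=\Delta_I/\Delta_{I'}$.

So the $(n+1)\times r$ matrices with columns $\hat y_a$ and $(1,s_a,\dots,s_a^n)^{\mathsf T}$ have proportional non-zero maximal minors. They therefore have the same row space. This means that $y_a=Q(s_a)$ for all $a$, where $Q:\mathbb R\to\mathbb R^n$ is a polynomial map of degree at most $n$. In particular, for every $k$, the restrictions of the polynomials in $\mathcal P_k$ to $\{y_1,\dots,y_r\}$ form a space of dimension at most $nk+1$.

The set $D$ is Zariski dense in $V$. Given $k$, we can thus choose the $y_a$ so that every element of $\mathcal P_k$ vanishing at these points vanishes on $V$. Since $V$ is a graph over $\mathbb R^d$,
$$\binom{k+d}{d}\le\dim\mathcal P_k|_V\le nk+1\qquad\text{for all }k .$$
Hence $d=1$, and $V$ is a moment curve by Theorem 1. It lies in no hyperplane because $\Delta_I\ne0$, so its degree is $n$. ∎

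### Proof of Theorem 5(b)

Apply Lemma 6.1 to the hypersurface $S$. Choose Euclidean coordinates $z=(z',z_n)$ centred at $x$ in which $S$ is locally the graph $z_n=q(z')+o(|z'|^2)$, with $q$ a positive definite quadratic form. Put
$$H(z)=q(z')+z_n^2,\qquad P(z)=H(z)-z_n .$$
Then $H$ is positive definite, and $P(z)=o(|z|^2)$ as $z\to0$ in $S$.

For $y\in E$ we have $|f_{u_j}(y)|\le\|A_{u_j}\|\operatorname{diam}E$. So the polynomials $P_j=\|A_{u_j}\|^{-2}P\circ f_{u_j}$ tend to zero at each point of $D$.

Pass to a subsequence along which $A_{u_j}/\|A_{u_j}\|\to B\ne0$. The quadratic part of $P_j$ then tends to $H\circ B$, which is non-zero and positive semidefinite. The affine part of $P_j$ therefore converges at each point of $D$. Since $D$ lies in no hyperplane, its coefficients converge. The limit of $P_j$ is a polynomial with quadratic part $H\circ B$ that vanishes on $D$, and hence on $V$.

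Completing squares, we find affine coordinates in which
$$x_1^2+\dots+x_h^2=l(x_{h+1},\dots,x_n)\quad\text{on }V,$$
where $h\ge1$ and $l$ is affine.

If $l$ were constant, then $x_1$ would be bounded on $V$. Since $V$ has a polynomial parametrisation, $x_1$ would be constant on $V$, and $E$ would lie in a hyperplane. So $l$ is non-constant, and we may take it as the last coordinate. ∎

## 7. Sharpness

### Proof of Proposition 6

Let $\mathcal C$ be the middle-thirds Cantor set, and put $b=3^{-k}$. Choose $h_0\in C^\infty(\mathbb R)$ that is positive on $(1/3,2/3)$ and zero elsewhere. Define
$$h_{j+1}(t)=3b\,\big(h_j(3t)+h_j(3t-2)\big),\qquad h=\sum_{j\ge0}h_j,\qquad g(t)=\int_0^th .$$

The function $h_j$ is positive exactly on the gaps of $\mathcal C$ of length $3^{-j-1}$, so the $h_j$ have disjoint supports. Also,
$$\|h_j^{(i)}\|_\infty=3^{(i+1-k)j}\,\|h_0^{(i)}\|_\infty .$$
Hence the series converges in $C^{k-2}$, and its partial sums have uniformly bounded derivatives of order $k-1$. So $g\in C^{k-1,1}$.

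The function $g$ is strictly increasing on $[0,1]$, and $g'=0$ on $\mathcal C$. For $e\in\{0,2\}$ and $t\in[0,1]$, the recursion gives $h((t+e)/3)=3b\,h(t)$. Therefore
$$g\Big(\frac{t+e}3\Big)=g(e/3)+b\,g(t).\tag{7.1}$$

Consider the following curves on $[0,1]$.

**(a)** Let $\gamma(t)=(t,g(t))$.

**(b)** Let $\gamma(t)=(t,\tilde g(t))$, where $\tilde g(t)=\int_0^tg$. The function $\tilde g$ is strictly convex and $C^k$, and (7.1) gives
$$\tilde g\Big(\frac{t+e}3\Big)=\tilde g(e/3)+\frac{g(e/3)}3\,t+\frac b3\,\tilde g(t).$$

**(c)** Take $k=n$, and let $\gamma(t)=(t,\dots,t^{n-1},t^n+\varepsilon g(t))$, where $\varepsilon>0$ and $\varepsilon\|g^{(n)}\|_\infty\le1$. Then, almost everywhere,
$$\det(\gamma',\dots,\gamma^{(n)})=1!\cdots(n-1)!\,\big(n!+\varepsilon g^{(n)}\big)\ge1 .$$
By (7.1), the last coordinate of $\gamma((t+e)/3)$ equals $3^{-n}(t^n+\varepsilon g(t))$ plus a polynomial in $t$ of degree less than $n$.

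In each case $\gamma((t+e)/3)=f_e(\gamma(t))$ for affine maps $f_0$ and $f_2$. Their linear parts are lower triangular, with diagonal entries in $(0,1/3]$. Both maps become contractions after a suitable rescaling of the coordinates. So $E=\gamma(\mathcal C)$ is self-affine. In case (a), both linear parts equal $\operatorname{diag}(3^{-1},3^{-k})$, so $\kappa=k$.

It remains to show that $\dim V\ge2$. Otherwise, by Theorem 1, $V$ is a moment curve on which the first coordinate is non-constant. Near all but finitely many of its points, $V$ is then an analytic graph over the first coordinate.

So there is an open interval $J$ meeting $\mathcal C$ such that $g$, or $\tilde g$ in case (b), agrees on $J\cap\mathcal C$ with an analytic function on $J$. Since $\mathcal C$ is perfect, two differentiable functions that agree on $J\cap\mathcal C$ have the same derivative there. Thus, in all three cases, $g$ agrees on $J\cap\mathcal C$ with an analytic function $\varphi$, and $\varphi'=g'=0$ on $J\cap\mathcal C$.

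Hence $\varphi$ is constant, which contradicts the strict monotonicity of $g$. ∎
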